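# Bound states of the spin-boson model at arbitrary coupling: any number of photons, and the exact count for two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrogimov proved that the spin-boson Hamiltonian with at most two photons has finite discrete spectrum for every square-integrable coupling function. We prove this for every photon cutoff $N$, and for the massive model without cutoff. For $N=2$ we determine the number of bound states: it is one up to a critical coupling and exactly two beyond it. This settles a problem of Minlos and Spohn. Finally, we show that no bound uniform in $N$ exists, even for massless photons.

## 1. Introduction

### The model

Let $\mathfrak h=L^2(\mathbb R^d)$, let $\mathcal F$ be the symmetric Fock space over $\mathfrak h$, and let $\mathcal N$ be the number operator. Inner products are antilinear in the first argument. Let $\omega:\mathbb R^d\to[0,\infty)$ be measurable, and put
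$$m=\operatorname{ess\,inf}\omega,\qquad w=\omega-m .$$
Let $A=A^*$ and $B_l$ be finitely many operators on a finite-dimensional Hilbert space $\mathcal K$, and let $v_l\in\mathfrak h$. On $\mathcal K\otimes\mathcal F$ consider
$$H=A+d\Gamma(\omega)+\sum_l\big(B_l\,a^*(v_l)+B_l^*\,a(v_l)\big).\tag{1}$$
The *spin-boson model* is the special case
$$H=\varepsilon\sigma_z+d\Gamma(\omega)+\sigma_x\big(a^*(v)+a(v)\big),\qquad v=\alpha\lambda,\tag{2}$$
with $\varepsilon,\alpha>0$ and $0\ne\lambda\in\mathfrak h$.

Let $P_N=1(\mathcal N\le N)$, and let $H_N$ be the compression of $H$ to $\mathcal H_N=\operatorname{Ran}P_N$. When $m>0$ we also allow $N=\infty$, with $H_\infty=H$ and $\infty-1=\infty$. By the Kato–Rellich theorem, $H_N$ is self-adjoint and bounded below on the domain of $d\Gamma(\omega)$, and $\mathcal N$ is $H_N$-bounded. Put
$$E_N=\inf\sigma(H_N),\qquad \Sigma_N=E_{N-1}+m,\qquad n(H_N)=\dim\operatorname{Ran}1_{(-\infty,\Sigma_N)}(H_N),$$
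with $\Sigma_0=+\infty$.

### Previous results

For the model (2) with $N=2$, the best results I know are the following.

* Ibrogimov [I1] proved that $\sigma_{\rm ess}(H_2)=[\Sigma_2,\infty)$ and $n(H_2)<\infty$ for all $\alpha$, when $\omega$ is continuous and unbounded. Bounded dispersion relations are treated in [I2], and a lattice model in [MNR].
* Whether $H_2$ can have more than two bound states is a problem going back to Minlos and Spohn [MS] and Hübner and Spohn [HS1]; see the account in [I3]. Ibrogimov [I3] proved $n(H_2)\le2$ when $m=0$ and $\alpha$ is sufficiently large.

For $N\ge3$ and $N=\infty$, the bound states have been analysed at weak coupling under regularity assumptions [HS1, HS2, ZM, AMRZ]. At arbitrary coupling, the location of the essential spectrum is known (the HVZ theorem [HS1, DG, DM1]), and there are sufficient conditions for an excited state of the massive model [DM1, DM2].

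Mourre theory gives local finiteness of the point spectrum under additional smoothness or infrared hypotheses [DG, GGM]. For massive fields it does so only away from thresholds, and $\Sigma_\infty$ is a threshold. I know of no earlier result that excludes accumulation at $\Sigma_N$ for general $v\in L^2$ when $3\le N\le\infty$.

### New results

**Theorem 1 (finiteness for any number of photons).** *Assume one of the following:*

* *(a) $H$ is the spin-boson model (2), $m\ge0$ and $1\le N<\infty$;*
* *(b) $H$ is any model (1), $m>0$ and $1\le N\le\infty$.*

*Then $\inf\sigma_{\rm ess}(H_N)=\Sigma_N$ and $1\le n(H_N)<\infty$. If $\sigma(\omega)=[m,\infty)$, for instance if $\omega$ is continuous and unbounded, then $\sigma_{\rm ess}(H_N)=[\Sigma_N,\infty)$ and the whole discrete spectrum is finite.*

The new assertion is $n(H_N)<\infty$. The HVZ statement is included because the proof gives it under the present hypotheses.

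**Theorem 2 (exact count for two photons).** *For the model (2) with any $m\ge0$ there is $\alpha_*\in[0,\infty)$ such that*
$$n(H_2)=\begin{cases}1,&0<\alpha\le\alpha_*,\\ 2,&\alpha>\alpha_*.\end{cases}$$
*Let $I=\int_{\lambda\neq0}|\lambda|^2/w\,dk\in(0,\infty]$. Then $\alpha_*>0$ if and only if $m<2\varepsilon$ and $I<\infty$. In that case $\alpha_*^2\ge(4\varepsilon^2-m^2)/(4\varepsilon I)$.*

**Theorem 3 (no bound uniform in $N$).** *Fix $\varepsilon>0$ and a continuous unbounded $\omega$ with $m=0$, such as $\omega(k)=|k|$. For every $M$ and every sufficiently large finite $N$ there is $v\in C_c^\infty(\mathbb R^d)$ for which the model (2) has $n(H_N)\ge M$.*

We do not determine the maximal number of bound states for a fixed $N\ge3$. Auxiliary notation below is local to each section.

## 2. Proof of Theorem 1

The states obtained by adding one photon to a ground state of $H_{N-1}$ form a subspace that is invariant under $H_N$ up to finite rank. We show that $H_N-\Sigma_N$ has finitely many negative directions on this subspace, and finitely many on its orthogonal complement.

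### 2.1 The pull-through formula and compactness

Let $\mathbf a\psi\in\mathfrak h\otimes\mathcal H_{N-1}$ be the function $k\mapsto a(k)\psi$, so that $\mathbf a^*(f\otimes\varphi)=a^*(f)\varphi$. Put
$$\mathbf L=\omega\otimes1+1\otimes H_{N-1},\qquad G\psi=\sum_l v_l\otimes B_lP_{N-1}\psi .$$
Let $f\in D(\omega)$, and let $\varphi\in D(H_{N-1})$ have finitely many photons. The commutation relations and $P_Na^*(f)=a^*(f)P_{N-1}$ give
$$H_Na^*(f)\varphi=a^*(f)H_{N-1}\varphi+a^*(\omega f)\varphi+\sum_l\langle v_l,f\rangle B_l^*\varphi .$$
Such vectors $f\otimes\varphi$ span a core of $\mathbf L$. Moreover $\mathbf a^*$ is $\mathbf L$-bounded, because $\|\mathbf a^*\Phi\|\le\|(\mathcal N+1)^{1/2}\Phi\|$. We obtain the pull-through formula in weak form:
$$\langle\mathbf a^*\Phi,H_N\psi\rangle=\langle\mathbf L\Phi,\mathbf a\psi\rangle+\langle\Phi,G\psi\rangle,\qquad\Phi\in D(\mathbf L),\ \psi\in D(H_N).\tag{3}$$

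A *Weyl sequence* for an operator $S$ at $z$ is a weakly null sequence of unit vectors $\psi_j$ with $(S-z)\psi_j\to0$. The idea of deriving compactness from the pull-through formula comes from proofs of the existence of ground states [G, GLL].

**Lemma 4.** *Let $\Pi$ be an orthogonal projection on $\mathcal H_{N-1}$, and let $z<m+\inf\sigma(H_{N-1}+\Pi)$. Then $H_N$ has no Weyl sequence at $z$ with $(1\otimes\Pi)\mathbf a\psi_j\to0$.*

*Proof.* Suppose that $\psi_j$ is such a sequence. Put $R=(\mathbf L+1\otimes\Pi-z)^{-1}$. The operator $\mathbf a^*R$ is bounded, and (3) gives
$$\mathbf a\psi_j+RG\psi_j=(\mathbf a^*R)^*(H_N-z)\psi_j+R(1\otimes\Pi)\mathbf a\psi_j\longrightarrow0 .$$

The operator $R$ is multiplication by $r(\omega(k))$, where $r(s)=(s+H_{N-1}+\Pi-z)^{-1}$. The function $r$ is norm continuous on $[m,\infty)$ and vanishes at infinity. It is therefore a uniform limit of finite step functions $\sum_i1_{J_i}(s)r_i$. Hence $RG$ is a norm limit of operators
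$$\psi\mapsto\sum_{i,l}1_{J_i}(\omega)v_l\otimes r_iB_lP_{N-1}\psi .$$
So there is a finite-rank orthogonal projection $\pi$ on $\mathfrak h$ with $\|((1-\pi)\otimes1)RG\|\le\frac12$. Since $1-\Gamma(\pi)\le d\Gamma(1-\pi)$,
$$\|(1-\Gamma(\pi))\psi_j\|\le\|((1-\pi)\otimes1)\mathbf a\psi_j\|\le\tfrac12+o(1).$$

On the other hand, $\Gamma(\pi)(\mathcal N+1)^{-1}$ is compact, and $(\mathcal N+1)\psi_j$ is bounded and hence weakly null. Thus $\Gamma(\pi)\psi_j\to0$. This contradicts $\|\psi_j\|=1$. ∎

Taking $\Pi=0$ gives
$$\sigma_{\rm ess}(H_N)\subset[\Sigma_N,\infty).\tag{4}$$

**Lemma 5.** *In both cases of Theorem 1, $E_N<\Sigma_N$ for every admissible $N$, including $N=0$.*

*Proof.* If $m>0$, this follows from $E_N\le E_{N-1}$. For the model (2) with $m=0$ we use induction, the case $N=0$ being trivial.

Suppose $E_N<\Sigma_N$. By (4), $H_N$ has a normalized ground state $\Omega$. Its $N$-photon component $\Omega^{(N)}$ is nonzero, since otherwise $E_{N-1}\le E_N$. Now $\langle\Omega,H_{N+1}\Omega\rangle=E_N$, while
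$$(H_{N+1}-E_N)\Omega=\sigma_xa^*(v)\Omega^{(N)}\ne0 .$$
Hence $E_{N+1}<E_N=\Sigma_{N+1}$. ∎

In particular $n(H_N)\ge1$.

### 2.2 Adding a photon to a ground state

Fix $N\ge1$. Write $\Sigma=\Sigma_N$ and $q(\psi)=\langle\psi,(H_N-\Sigma)\psi\rangle$.

By (4) and Lemma 5, $E_{N-1}$ is an isolated eigenvalue of $H_{N-1}$ of finite multiplicity. Let $\Omega_1,\dots,\Omega_p$ be an orthonormal basis of its eigenspace, and let $\Pi$ be the eigenprojection. Then
$$m+\inf\sigma(H_{N-1}+\Pi)>\Sigma.\tag{5}$$
Define bounded operators $T,F:\mathfrak h^p\to\mathcal H_N$ by
$$Tf=\sum_ia^*(f_i)\Omega_i,\qquad Ff=\sum_{i,l}\langle v_l,f_i\rangle B_l^*\Omega_i .$$
The operator $F$ has finite rank. Identifying $\mathfrak h^p$ with $\mathfrak h\otimes\operatorname{Ran}\Pi$, we have $T^*=(1\otimes\Pi)\mathbf a$ on $D(H_N)$.

Take $\Phi=\sum_i f_i\otimes\Omega_i$ in (3). Since $H_N$ and $w$ are self-adjoint, we find that $T$ maps $D(w)$ into $D(H_N)$, that $T^*$ maps $D(H_N)$ into $D(w)$, and that on these domains
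$$(H_N-\Sigma)T=Tw+F,\qquad T^*(H_N-\Sigma)=wT^*+F^*.\tag{6}$$

The commutation relations give $T^*T=1+K$, where
$$\langle f,Kg\rangle=\sum_{i,j}\langle a(g_j)\Omega_i,\,a(f_i)\Omega_j\rangle.\tag{7}$$
The antilinear maps $h\mapsto a(h)\Omega_j$ are Hilbert–Schmidt, because $\int\|a(k)\Omega_j\|^2dk<\infty$. So $K$ is compact, and consequently $T$ has closed range.

Lebesgue measure has no atoms, so every $s\in\sigma(w)$ admits a Weyl sequence $f^{(j)}$ for $w$. By (6) and the compactness of $K$ and $F$, the vectors $Tf^{(j)}$ form, after normalization, a Weyl sequence for $H_N$ at $\Sigma+s$. Together with (4), this proves the assertions about the essential spectrum.

**Lemma 6.** *We have $\operatorname{Ran}K\subset D(w)$. There is a subspace $\mathcal D\subset D(w)$ of finite codimension on which $Ff=0$ and $q(Tf)\ge0$.*

*Proof.* If $N=1$, then $K=0$ and we take $\mathcal D=D(w)\cap\ker F$. Let $N\ge2$, and put
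$$C=H_{N-2}+m-E_{N-1}.$$
By Lemma 5, $C\ge\gamma:=\Sigma_{N-1}-E_{N-1}>0$. Formula (3), with $N-1$ in place of $N$ and $\psi=\Omega_j$, gives
$$(w(k)+C)\,a(k)\Omega_j=-\sum_lv_l(k)B_lP_{N-2}\Omega_j\quad\text{for a.e. }k.\tag{8}$$
Hence $\int(1+w)^2\|a(k)\Omega_j\|^2dk<\infty$. Since $(Kg)_i(k)=\sum_j\langle a(g_j)\Omega_i,a(k)\Omega_j\rangle$, it follows that $\operatorname{Ran}K\subset D(w)$. It also follows that
$$\langle h,Zh\rangle=\gamma^{-1}\sum_{i,j}\Big\|\int\overline{h_i(k)}\,w(k)^{1/2}a(k)\Omega_j\,dk\Big\|^2$$
defines a nonnegative trace-class operator $Z$ on $\mathfrak h^p$.

Let $\mathcal D$ consist of those $f\in D(w)$ for which
$$\langle v_l,f_i\rangle=0\ \text{ for all }i,l,\qquad w^{1/2}f\perp\operatorname{Ran}1_{(1,\infty)}(Z).$$
These are finitely many linear conditions, and they imply $Ff=0$.

Let $f\in\mathcal D$. Apply $C^{-1}$ to (8) and integrate against $\overline{f_i}$. The right side vanishes, so
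$$a(f_i)\Omega_j=-C^{-1}a(wf_i)\Omega_j .$$
By (7) and the Cauchy–Schwarz inequality,
$$|\langle f,Kwf\rangle|\le\gamma^{-1}\sum_{i,j}\|a(wf_i)\Omega_j\|^2=\langle w^{1/2}f,Zw^{1/2}f\rangle\le\langle f,wf\rangle .$$
By (6), $q(Tf)=\langle f,wf\rangle+\langle f,Kwf\rangle\ge0$. ∎

### 2.3 The orthogonal complement

**Lemma 7.** *The operator $\widehat H=H_N+TT^*$ has no essential spectrum in $(-\infty,\Sigma]$.*

*Proof.* Let $\psi_j$ be a Weyl sequence for $\widehat H$ at some $z\le\Sigma$, and put $u_j=T^*\psi_j$. By (6),
$$(w+\Sigma-z+T^*T)u_j=T^*(\widehat H-z)\psi_j-F^*\psi_j\longrightarrow0 .$$
Take the inner product with the bounded sequence $u_j$. Since $w+\Sigma-z\ge0$, we get $Tu_j\to0$. Then also $\|u_j\|^2=\langle\psi_j,Tu_j\rangle\to0$.

Thus $\psi_j$ is a Weyl sequence for $H_N$ at $z$, and $(1\otimes\Pi)\mathbf a\psi_j\to0$. By (5), this contradicts Lemma 4. ∎

It follows that $\mathcal M=\operatorname{Ran}1_{(-\infty,\Sigma]}(\widehat H)$ is finite-dimensional.

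### 2.4 Conclusion

Since $\operatorname{Ran}T$ is closed, each $\psi\in D(H_N)$ has a unique decomposition
$$\psi=Tf+\varphi,\qquad f\perp\ker T,\quad T^*\varphi=0,$$
and $f,\varphi$ depend linearly on $\psi$. By Lemma 6, $f=T^*\psi-Kf\in D(w)$. Hence $Tf$ and $\varphi$ belong to $D(H_N)$.

Impose the finitely many linear conditions $f\in\mathcal D$ and $\varphi\perp\mathcal M$. Then
$$\langle\varphi,(H_N-\Sigma)Tf\rangle=\langle\varphi,Twf\rangle=0,$$
and therefore
$$q(\psi)=q(Tf)+q(\varphi)=q(Tf)+\langle\varphi,(\widehat H-\Sigma)\varphi\rangle\ge0 .$$
So $q\ge0$ on a subspace of finite codimension in $D(H_N)$. The space $\operatorname{Ran}1_{(-\infty,\Sigma)}(H_N)$ lies in $D(H_N)$, and $q$ is negative on its nonzero vectors. It is therefore finite-dimensional. ∎

## 3. Proof of Theorem 2

We use the parity decomposition and the Schur complement as in [I1, I3]. The idea of splitting off a finite-rank part of the kernel is also taken from there. The new ingredients are a rank-one splitting and a weighted Schur test that works for all parameters.

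### 3.1 Reduction

After a change of phase in $\mathfrak h$ we may assume $\lambda\ge0$. The symmetry $\sigma_z(-1)^{\mathcal N}$ gives $H_N\cong H_N^+\oplus H_N^-$, where $H^\sigma_N$ is the compression of
$$\sigma\varepsilon(-1)^{\mathcal N}+d\Gamma(\omega)+a^*(v)+a(v)$$
to at most $N$ photons. Let $y>0$ be the unique solution of
$$y=\int\frac{v^2\,dk}{\omega+2\varepsilon+y}.\tag{9}$$
The map $\alpha\mapsto y$ is an increasing homeomorphism of $(0,\infty)$.

The Schur complement of $H_1^-+\varepsilon+y$ onto the vacuum is zero by (9). That of $H_1^++\varepsilon+y$ is
$$y+2\varepsilon-\int\frac{v^2\,dk}{\omega+y}\ \ge\ y+2\varepsilon-\frac{y+2\varepsilon}{y}\int\frac{v^2\,dk}{\omega+2\varepsilon+y}=0 .$$
So $E_1=-\varepsilon-y$, and $E_1$ is an eigenvalue of $H_1^-$. In particular, the formula for the threshold given in [I1, Theorem 2] for small $\alpha$ holds for all $\alpha$.

The corresponding eigenvector has a nonzero one-photon component, so it is not an eigenvector of $H_2^-$. Hence
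$$\inf\sigma(H_2^-)<E_1\le\Sigma_2.\tag{10}$$

Fix $\sigma=\pm$ and put
$$s=y+(1+\sigma)\varepsilon,\qquad \eta=(1-\sigma)\varepsilon,\qquad c=s+m .$$
Then $c\ge s\ge y$ and $\eta\ge0$. A prime will denote evaluation at $k'$. The diagonal entries of $H_2^\sigma-\Sigma_2$ are
$$s-m,\qquad w+y+\eta,\qquad w+w'+c .$$
Let $\psi_0\in\mathbb C$ and $f\in D(w^{1/2})$ be the zero- and one-photon components of a vector. Minimizing the form of $H_2^\sigma-\Sigma_2$ over the two-photon component gives
$$Q_\sigma(\psi_0,f)=(s-m)|\psi_0|^2+2\operatorname{Re}\,\overline{\psi_0}\!\int vf+\int\Delta|f|^2-\iint\frac{vv'\,\overline ff'}{w+w'+c},\tag{11}$$
where
$$\Delta=w+y+\eta-\int\frac{v'^2\,dk'}{w+w'+c}.$$

By (9),
$$d\nu(k')=\frac{v'^2\,dk'}{y\,(w'+c+\eta)}$$
is a probability measure. Define two functions of $k$ by
$$p=\int\frac{y\,d\nu(k')}{w+w'+c},\qquad\rho=\frac w{w+c}.$$
Direct substitution and the inequality $y\le c$ give
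$$\Delta=w(1+p)+\eta(1-p),\qquad0\le p\le1-\rho.\tag{12}$$

### 3.2 Each parity sector has at most one bound state

We show that $Q_\sigma\ge0$ on the hyperplane
$$\psi_0=\int\frac{vf}{w+c}.$$
Put $X=\int v\rho f$. On the hyperplane, $\int vf=c\psi_0+X$. Insert the identity
$$\frac1{w+w'+c}=\frac{c}{(w+c)(w'+c)}+\frac{\rho\rho'}{w+w'+c}$$
into (11). Since $s-m+c=2s$, we obtain
$$Q_\sigma=2s|\psi_0|^2+2\operatorname{Re}\overline{\psi_0}X+\int\Delta|f|^2-\iint\frac{vv'\rho\rho'\,\overline ff'}{w+w'+c}.$$
The sum of the first two terms is at least $-|X|^2/(2s)\ge-|X|^2/(2y)$. Therefore
$$Q_\sigma\ge\int\Delta|f|^2-\iint\Big(\frac1{w+w'+c}+\frac1{2y}\Big)vv'\rho\rho'|f||f'| .$$

Now use the inequality
$$2vv'\rho\rho'|f||f'|\le\rho^2|f|^2v'^2\,\frac{w+c+\eta}{w'+c+\eta}+\rho'^2|f'|^2v^2\,\frac{w'+c+\eta}{w+c+\eta}$$
and the symmetry of the kernel. This gives
$$Q_\sigma\ge\int\Big[\Delta-\rho^2(w+c+\eta)\big(p+\tfrac12\big)\Big]|f|^2 .$$
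The bracket is nonnegative by (12), because
$$\rho^2(w+c)\big(p+\tfrac12\big)\le w(1+p),\qquad \rho^2\big(p+\tfrac12\big)\le\rho^2\big(\tfrac32-\rho\big)\le\rho\le1-p .$$

So the spectral subspace of $H_2^\sigma$ below $\Sigma_2$ has dimension at most one. By (10), $n(H_2)=1$ if $Q_+\ge0$, and $n(H_2)=2$ otherwise.

### 3.3 The critical coupling

Let $\sigma=+$. Then $\eta=0$ and $c=y+2\varepsilon+m$. Put $\beta=s-m=y+2\varepsilon-m$.

If $\beta\le0$, then (11) takes negative values: choose $f$ with $\int vf\ne0$ and a suitable large $\psi_0$. If $\beta>0$, minimize over $\psi_0$. The resulting integral kernel is pointwise nonnegative, so $Q_+\ge0$ if and only if
$$\int\Delta f^2\ge\iint vv'ff'\Big(\frac1\beta+\frac1{w+w'+c}\Big)\quad\text{for all }0\le f\in D(w^{1/2}).\tag{13}$$
Multiply by $\beta/\alpha^2$ and use (9) and (12). The inequality becomes
$$\iint wf^2\,\frac{\lambda'^2}{w'+c}\Big(\frac\beta y+\frac\beta{w+w'+c}\Big)\ \ge\ \iint\lambda f\,\lambda'f'\Big(1+\frac\beta{w+w'+c}\Big).\tag{14}$$
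Here the coupling enters only through $y$. For $\delta>0$ put $f_\delta=\lambda/(w+\delta)$ and $I_\delta=\int\lambda f_\delta$. Note that $wf_\delta^2\le\lambda f_\delta$.

*Case 1: $m\ge2\varepsilon$.* Then $\beta\le y$. If $\beta>0$, comparison of the integrands shows that (14) fails for $f=f_\delta$ with $\delta<c$. Hence $\alpha_*=0$.

*Case 2: $I=\infty$.* Let $\beta>0$ and $f=f_\delta$. The left side of (14) is at most a constant times $I_\delta$, and the right side is at least $I_\delta^2$. Since $I_\delta\to\infty$ as $\delta\to0$, (14) fails. Again $\alpha_*=0$.

*Case 3: $m<2\varepsilon$ and $I<\infty$.* Now $\beta/y>1$, and $\beta/y$ decreases in $y$. Since $0<\beta\le c$,
$$0\le\partial_y\,\frac\beta{w+w'+c}\le\frac1{w'+c}.$$
So for fixed $f$ the right side of (14) is nondecreasing in $y$. The left side is nonincreasing, because
$$\partial_y\Big[\frac1{w'+c}\Big(\frac\beta y+\frac\beta{w+w'+c}\Big)\Big]\le-\frac1{(w'+c)^2}+\frac1{(w'+c)^2}=0 .$$
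Both sides are continuous in $y$. Hence the set of $\alpha$ for which $Q_+\ge0$ is a relatively closed initial segment of $(0,\infty)$.

This segment is bounded. Indeed, for $f=f_1$ the left side of (14) tends to zero as $y\to\infty$, while the right side is at least $I_1^2$.

Finally, we have
$$\Delta\ge w,\qquad\Big(\int vf\Big)^2\le\alpha^2I\int wf^2,\qquad\frac1\beta+\frac1c\le\frac{4\varepsilon}{4\varepsilon^2-m^2}.$$
So (13) holds whenever $\alpha^2\le(4\varepsilon^2-m^2)/(4\varepsilon I)$. ∎

## 4. Proof of Theorem 3

We use two modes: $a$ with frequency $1$, and $b$ with frequency $0$. Each $b$-photon lowers the cutoff available to the mode $a$, which gives $b$ an effective frequency. We tune this effective oscillator close to instability, so that many of its levels lie below the threshold.

### 4.1 Choice of parameters

We recall some standard facts. For $0<g<\frac12$ let $h(g)=a^*a-g^2(a+a^*)^2$, and define $\theta\in(0,1)$ by $g^2=\theta/(1+\theta)^2$. Then
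$$h(g)=e(g)+(1+\theta)^{-2}(a-\theta a^*)^*(a-\theta a^*),\qquad e(g)=-\frac\theta{1+\theta}.\tag{15}$$
This is a harmonic oscillator. Its eigenvalues are $e(g)+j\sqrt{1-4g^2}$, $j\ge0$, with eigenvectors of parity $(-1)^j$. Finite combinations of the number states $|n\rangle$ form a core, and the form norm is equivalent to that of $a^*a$.

Given $M$, choose $\gamma\in(0,\frac12)$ with $(M-1)\sqrt{1-4\gamma^2}<\frac12$, and write $Y=b+b^*$. There is an $M$-dimensional space $U$ of finite combinations of number states on which $b^*b-\gamma^2Y^2<e(\gamma)+\frac12$ as a form. Put $\zeta=1+t(e(\gamma)+\frac12)$, and fix $t>0$ so small that
$$L_0:=\exp(t\,b^*b)-t\gamma^2Y^2<\zeta\quad\text{on }U.\tag{16}$$
Since $\exp(s)\ge1+s$, we also have the form inequality
$$L_1:=\exp\big(t(b^*b+1)\big)-t\gamma^2Y^2\ge\zeta+t/2.\tag{17}$$

From now on $\theta=\exp(-t)$, and $g$ is the corresponding parameter. Write $h=h(g)$, $e=e(g)$, $\nu=\sqrt{1-4g^2}$ and $x=a+a^*$.

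### 4.2 One truncated mode

Let $p_j$ be the projection onto the span of $|0\rangle,\dots,|j\rangle$, with $p_{-1}=0$. On $\operatorname{Ran}p_j$ put
$$h_j=a^*a-g^2(p_jxp_j)^2=p_jhp_j+g^2(j+1)|j\rangle\langle j| .$$
Let $\tau_j$ be the lowest eigenvalue of $h_j-e$ on even vectors, and let $\Omega_j$ be a real normalized eigenvector. By the min-max principle, $h_j-e\ge\nu$ on $\Omega_j^\perp$.

Let $u=\sum u_n|n\rangle$ be the normalized ground state of $h$ with $u_0>0$. It is even, and $\sqrt{n+2}\,u_{n+2}=\theta\sqrt{n+1}\,u_n$.

**Lemma 8.** *We have $\tau_j>0$ and $\tau_{j+1}/\tau_j\to\theta$. With a suitable choice of signs, $\Omega_j\to u$ in the form norm of $a^*a$.*

*Proof.* Let $J$ be the largest even integer not exceeding $j$. Write an even vector in $\operatorname{Ran}p_j$ as $\psi_n=u_nz_n$, and put $z_{J+2}=0$. By (15),
$$\langle\psi,(h_j-e)\psi\rangle=\sum_{n\le J,\ n\text{ even}}c_n^{(j)}|z_{n+2}-z_n|^2 .$$
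Here $c_n^{(j)}=c_n:=\theta g^2(n+1)u_n^2$, with the single exception $c_J^{(J)}=(1+\theta^{-1})c_J$.

Put $R_j=\sum_n1/c_n^{(j)}$. Since $c_{n+2}/c_n\to\theta^2$, as $J\to\infty$ we have
$$c_JR_{J+1}\to\frac1{1-\theta^2},\qquad c_JR_J=c_JR_{J+1}-\frac1{1+\theta}\to\frac\theta{1-\theta^2}.$$
Hence $R_j/R_{j+1}\to\theta$, along both even and odd $j$.

By the Cauchy–Schwarz inequality, the form is at least $\max_n|z_n|^2/R_j\ge\|\psi\|^2/R_j$. For the choice
$$z_n=1-R_j^{-1}\sum_{i<n,\ i\text{ even}}1/c_i^{(j)}$$
it equals $1/R_j$, and $\|\psi\|\to1$ by dominated convergence. Thus $\tau_j>0$ and $\tau_jR_j\to1$, which gives $\tau_{j+1}/\tau_j\to\theta$.

Finally, $\langle\Omega_j,(h-e)\Omega_j\rangle\le\tau_j\to0$. The last assertion follows from the spectral gap of $h$. ∎

### 4.3 Two truncated modes

Consider the space $a^*a+b^*b\le N'$. Let $\mathbf x,\mathbf y$ be the compressions of $x,Y$ to it, and put
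$$X_{N'}=g\mathbf x+\delta\mathbf y,\qquad K_{N'}=a^*a-X_{N'}^2 .$$
We take $N'\in\{N,N-1\}$ and use the same $\delta>0$ in both cases:
$$\delta^2=\frac{t\gamma^2}{\chi}\,\tau_N,\qquad\chi=1+4g^2\langle xu,(h-e)^{-1}xu\rangle .$$
The inverse is taken on odd vectors. By Lemma 8, $\delta$ is exponentially small in $N$.

**Lemma 9.** *Let $z_N=e+\zeta\tau_N$. For large $N$, the matrix $K_N-z_N$ has at least $M$ negative eigenvalues, and $K_{N-1}-z_N$ is positive definite.*

*Proof.* Write $K_{N'}-e=D-\delta W-\delta^2\mathbf y^2$, where
$$D=\bigoplus_{n=0}^{N'}(h_{N'-n}-e)\otimes|n\rangle\langle n|,\qquad W=g(\mathbf{xy}+\mathbf{yx}).$$
Let $\Pi$ be the projection onto the span of the vectors $\Omega_{N'-n}\otimes|n\rangle$. We identify these vectors with $|n\rangle$.

We have $D\ge\nu$ on $\ker\Pi$. Also $\Pi W\Pi=0$, because $W$ changes the parity of $a^*a$. Finally, $\|W\|+\|\mathbf y^2\|=O(N)$.

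For large $N$, the block of $K_{N'}-z_N$ on $\ker\Pi$ is therefore positive definite, with inverse $D^{-1}+O(\delta N)$. The Schur complement onto $\operatorname{Ran}\Pi$ is
$$\Pi D\Pi-\zeta\tau_N-\delta^2Z+O(\delta^3N^3),\qquad Z=\Pi(\mathbf y^2+WD^{-1}W)\Pi .$$
After division by $\tau_N$ it equals
$$V-\frac{t\gamma^2}\chi Z-\zeta+o(1),\qquad V=\operatorname{diag}\big(\tau_{N'-n}/\tau_N\big),\tag{18}$$
with the error measured in operator norm.

By Lemma 8, there is $c>0$ independent of $N$ and $n$ such that
$$V_{nn}\ge c\exp(tn/2),\qquad V_{nn}\to\exp\big(t(n+N-N')\big)\ \text{ for fixed }n.\tag{19}$$

To analyse $Z$, put $j=N'-n$ and compute
$$\mathbf y(\Omega_j\otimes|n\rangle)=\sqrt{n+1}\;p_{j-1}\Omega_j\otimes|n+1\rangle+\sqrt n\;\Omega_j\otimes|n-1\rangle,$$
$$W(\Omega_j\otimes|n\rangle)=g\sqrt{n+1}\;p_{j-1}x(1+p_{j-1})\Omega_j\otimes|n+1\rangle+g\sqrt n\;(1+p_j)x\Omega_j\otimes|n-1\rangle .$$
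By Lemma 8, both vectors have norm $O(\sqrt{n+1})$, uniformly in $N$. For fixed $n$ they converge to $u\otimes Y|n\rangle$ and $2g\,xu\otimes Y|n\rangle$ respectively.

On odd vectors, $(h_j-e)^{-1}p_j$ is bounded by $1/\nu$ and converges strongly to $(h-e)^{-1}$. This holds because each vector $\varphi$ in the core satisfies $h_j\varphi=h\varphi$ for large $j$. It follows that
$$Z_{nn'}=0\ \text{ if }|n-n'|>2,\qquad|Z_{nn'}|\le C(n+1),\qquad Z_{nn'}\to\chi\langle n|Y^2|n'\rangle.\tag{20}$$

Let $N'=N$. By (19) and (20), the form (18) converges on $U$ to $L_0-\zeta$. This is negative definite by (16), which proves the first assertion.

Let $N'=N-1$, and suppose that (18) fails to be positive definite for infinitely many $N$. Choose unit vectors $\xi^{(N)}$ on which it is nonpositive, and extend them by zero to $\ell^2$. By (19) and (20), the sums $\sum_n\exp(tn/2)|\xi_n^{(N)}|^2$ are bounded. So a subsequence converges to a unit vector $\xi$ in the norm $\big(\sum_n(n+1)|\xi_n|^2\big)^{1/2}$.

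Along this subsequence the $Z$ term converges by (20), and Fatou's lemma applies to the $V$ term. We obtain $\langle\xi,L_1\xi\rangle\le\zeta$, which contradicts (17). ∎

### 4.4 Passage to the spin-boson model

Fix a large $N$, and with it $\delta$. For $\kappa>0$ consider the two-mode spin-boson matrices
$$S_{N'}=\kappa\sigma_z+a^*a+\sqrt{2\kappa}\,\sigma_xX_{N'} .$$
For large $\kappa$, the spin-up block of $S_{N'}+\kappa-z_N$ is positive definite. The Schur complement onto the spin-down block is
$$a^*a-z_N-2\kappa X_{N'}(2\kappa+a^*a-z_N)^{-1}X_{N'},$$
which tends to $K_{N'}-z_N$ as $\kappa\to\infty$. By Lemma 9 we can fix $\kappa$ so that the $M$-th eigenvalue of $S_N$ is smaller than $\inf\sigma(S_{N-1})$. Call the difference $\vartheta>0$.

Put $\omega_0=\varepsilon/\kappa$, and choose $0<\eta<\omega_0/2$ with $2N\eta<\omega_0\vartheta$. The sets
$$O_a=\{|\omega-\omega_0|<\eta\},\qquad O_b=\{\omega<\eta\}$$
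are open, nonempty and disjoint. Choose real normalized $\varphi_a\in C_c^\infty(O_a)$ and $\varphi_b\in C_c^\infty(O_b)$, and put
$$v=\omega_0\sqrt{2\kappa}\,(g\varphi_a+\delta\varphi_b).$$

Let $\widetilde\omega$ equal $\omega_0$ on $O_a$, zero on $O_b$, and $\omega$ elsewhere. Let $\widetilde H_{N'}$ be the truncated model (2) with dispersion $\widetilde\omega$. Then $\|H_{N'}-\widetilde H_{N'}\|\le N\eta$ for $N'\le N$.

The operator $\widetilde H_{N'}$ conserves the number $i$ of photons orthogonal to $\varphi_a$ and $\varphi_b$. In the sector $i=0$ it equals $\omega_0S_{N'}$. In the sector $i\ge1$ it equals $\omega_0S_{N'-i}\otimes1$ plus a nonnegative operator. Since $\inf\sigma(S_j)$ is nonincreasing in $j$, we get
$$\Sigma_N=E_{N-1}\ge\omega_0\inf\sigma(S_{N-1})-N\eta .$$
On the other hand, the sector $i=0$ shows that the $M$-th min-max value of $H_N$ is at most
$$\omega_0\big(\inf\sigma(S_{N-1})-\vartheta\big)+N\eta<\Sigma_N .$$
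Hence $n(H_N)\ge M$. ∎

## References

[AMRZ] N. Angelescu, R. A. Minlos, J. Ruiz, V. A. Zagrebnov, *Lower spectral branches of a spin-boson model*, J. Math. Phys. 49 (2008); arXiv:0704.3445.

[DG] J. Dereziński, C. Gérard, *Asymptotic completeness in quantum field theory. Massive Pauli–Fierz Hamiltonians*, Rev. Math. Phys. 11 (1999).

[DM1] T. N. Dam, J. S. Møller, *Spin-boson type models analysed using symmetries*, arXiv:1803.05812.

[DM2] T. N. Dam, J. S. Møller, *Asymptotics in spin-boson type models*, arXiv:1808.00085.

[G] C. Gérard, *On the existence of ground states for massless Pauli–Fierz Hamiltonians*, Ann. Henri Poincaré 1 (2000).

[GGM] V. Georgescu, C. Gérard, J. S. Møller, *Spectral theory of massless Pauli–Fierz models*, Comm. Math. Phys. 249 (2004).

[GLL] M. Griesemer, E. H. Lieb, M. Loss, *Ground states in non-relativistic quantum electrodynamics*, Invent. Math. 145 (2001).

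[HS1] M. Hübner, H. Spohn, *Atom interacting with photons: an N-body Schrödinger problem*, preprint (1994).

[HS2] M. Hübner, H. Spohn, *Spectral properties of the spin-boson Hamiltonian*, Ann. Inst. H. Poincaré Phys. Théor. 62 (1995).

[I1] O. O. Ibrogimov, *Spectral analysis of the spin-boson Hamiltonian with two photons for arbitrary coupling*, Ann. Henri Poincaré 19 (2018); arXiv:1801.06908.

[I2] O. O. Ibrogimov, *Spectral analysis of the spin-boson Hamiltonian with two bosons for arbitrary coupling and bounded dispersion relation*, arXiv:1901.11534.

[I3] O. O. Ibrogimov, *Discrete eigenvalues of the spin-boson Hamiltonian with two photons: on a problem of Minlos and Spohn*, arXiv:1902.05549.

[MNR] M. Muminov, H. Neidhardt, T. Rasulov, *On the spectrum of the lattice spin-boson Hamiltonian for any coupling: 1D case*, J. Math. Phys. 56 (2015), 053507.

[MS] R. A. Minlos, H. Spohn, *The three-body problem in radioactive decay: the case of one atom and at most two photons*, Amer. Math. Soc. Transl. Ser. 2, vol. 177 (1996).

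[ZM] Yu. V. Zhukov, R. A. Minlos, *Spectrum and scattering in a "spin-boson" model with at most three photons*, Teoret. Mat. Fiz. 103 (1995), 63–81.
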